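\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Stz}{\mathrm{Stz}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the center stable manifold theorem for NLS ground states with an internal mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
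\maketitle

\begin{abstract}
Maeda and Yamazaki proved that an unstable radial ground state of a nonlinear Schr\"odinger equation in $\R^3$ has a $C^1$ center stable manifold on which solutions scatter to ground states, even in the presence of an internal mode.
We give a short proof of their theorem under the same hypotheses.
The manifold is obtained from the time-one map by shooting.
The radiation, the hyperbolic modes and the internal mode are all controlled by one linear estimate, which follows from Plancherel's theorem in time and a compactness argument.
The only dispersive estimates needed are those of the free Schr\"odinger group.
\end{abstract}

\section{Introduction}

We are concerned with radial solutions $u:\R^{1+3}\to\C$ of
\begin{align}\label{NLS}
\im\partial_t u=-\Delta u+f(u),\qquad f(u)=g(|u|^2)u,
\end{align}
where $g\in C^\infty(\R,\R)$, $g(0)=0$ and
\begin{align}\label{growth}
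|g^{(n)}(s)|\leq C|s|^{2-n}\qquad(|s|>1,\ 0\le n\le 4).
\end{align}
By the local theory \cite{CW,Kato87}, each $u_0\in H^1$ generates a unique maximal solution which lies in
\[
\Stz(I):=C_b(I,H^1)\cap L^2(I,W^{1,6})
\]
for every compact subinterval $I$ of its lifespan.
The solution conserves the mass $\|u\|_{L^2}^2$ and the energy $E(u)=\int\big(\frac12|\nabla u|^2+\int_0^{|u|}g(s^2)s\,ds\big)dx$.

Suppose that $\mathcal O\subset(0,\infty)$ is open and that $\omega\mapsto\varphi_\omega$ is a $C^2$ map from $\mathcal O$ to $H^1_\rad\cap L^\infty$, with $\varphi_\omega>0$ and
\[
-\Delta\varphi_\omega+\omega\varphi_\omega+f(\varphi_\omega)=0 .
\]
We fix $\omega_*\in\mathcal O$ and put
\begin{gather*}
\varphi=\varphi_{\omega_*},\qquad d(u)=\inf_{\theta\in\R}\|u-e^{\im\theta}\varphi\|_{H^1},\\
L_{\omega,-}=-\Delta+\omega+g(\varphi_\omega^2),\qquad L_{\omega,+}=L_{\omega,-}+2g'(\varphi_\omega^2)\varphi_\omega^2 .
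\end{gather*}
All functions of $x$ in this paper are radial, and all spectral hypotheses refer to radial functions.
We drop the index $\omega$ from operators when $\omega=\omega_*$.
The first hypothesis is the following.
\begin{itemize}
\item[(H1)] $L_+$ has trivial kernel and exactly one negative eigenvalue.
\end{itemize}
We treat the case
\begin{align}\label{slope}
\frac{d}{d\omega}\Big|_{\omega=\omega_*}\|\varphi_\omega\|_{L^2}^2<0,
\end{align}
in which the ground state is unstable \cite{GSS}.

Near an unstable ground state, one can only hope that the solutions on a hypersurface converge to ground states, up to radiation.
Results of this kind begin with Schlag \cite{Schlag}; see also \cite{Beceanu12,KMM,NS1}.
These papers concern linearized operators without internal modes, that is, without nonzero eigenvalues in the spectral gap.
An internal mode does not decay under the linearized flow.
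It is damped by a nonlinear mechanism, the Fermi Golden Rule \cite{BP,Sigal,SW}.
Li and L\"uhrmann \cite{LL} handled such a mode for the unstable soliton of the one dimensional quadratic Klein--Gordon equation.
For \eqref{NLS}, Maeda and Yamazaki \cite{MY} obtained the following theorem, whose hypotheses (H2)--(H4) are recalled below.
Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{MY}]\label{thm:main}
Assume \eqref{slope} and {\rm(H1)--(H4)}.
There are a $C^1$ submanifold $\mathcal M\subset H^1_\rad$ of codimension one and constants $\delta_0,\delta_1,\epsilon_0,C_0>0$ with the following properties, where $u$ is the solution of \eqref{NLS} with $u(0)=u_0$.
\begin{enumerate}
\item[(i)] If $u_0\in\mathcal M$, then $u(t)$ exists and belongs to $\mathcal M$ for all $t>0$.
Moreover, $e^{\im\theta}\mathcal M=\mathcal M$ for $\theta\in\R$, and $\varphi_\omega\in\mathcal M$ for $|\omega-\omega_*|<\delta_0$.
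\item[(ii)] If $u_0\in H^1_\rad\setminus\mathcal M$, then $d(u(T))>\delta_1$ for some $T>0$.
\item[(iii)] If $u_0\in\mathcal M$ and $\epsilon:=\|u_0-\varphi\|_{H^1}<\epsilon_0$, then
\begin{align}\label{asymp}
\lim_{t\to\infty}\|u(t)-e^{\im\theta(t)}\varphi_{\omega_+}-e^{\im t\Delta}\eta_+\|_{H^1}=0
\end{align}
for some $\theta\in C([0,\infty),\R)$, $\omega_+\in\mathcal O$ and $\eta_+\in H^1_\rad$ with $|\omega_+-\omega_*|+\|\eta_+\|_{H^1}\le C_0\epsilon$.
\end{enumerate}
\end{theorem}

To state the remaining hypotheses, let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\R^3,\C^2)$.
The linearization of \eqref{NLS} at $\varphi_\omega$, written for the pair $\bs w={}^t(w\ \overline w)$, is $\im\partial_t\bs w=\cH_\omega\bs w$, where
\[
\cH_\omega=\sigma_3\big(L_{\omega,-}+g'(\varphi_\omega^2)\varphi_\omega^2(1+\sigma_1)\big).
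\]
We write $\cH=H_0+\cV$ with $H_0=\sigma_3(-\Delta+\omega_*)$.
The operator $\sigma_3\cH$ is self-adjoint, $\sigma_1\cH=-\cH\sigma_1$, and the essential spectrum of $\cH$ is $\R\setminus(-\omega_*,\omega_*)$.
As usual, a threshold $\tau=\pm\omega_*$ is called a resonance if $\cH w=\tau w$ has a solution $w\notin L^2$ with $\br x^{-s}w\in L^2$ for all $s>1/2$.
\begin{itemize}
\item[(H2)] The essential spectrum of $\cH$ contains no eigenvalue, and neither threshold is a resonance.
\item[(H3)] The discrete spectrum of $\cH$ is $\{0,\pm\lambda,\pm\im\mu\}$ with $\lambda,\mu>0$, and $\dim\ker(\cH-\lambda)=1$.
There is $N\in\N$ with $(N-1)\lambda<\omega_*<N\lambda$.
\end{itemize}
Since $\lambda<\omega_*$, we have $N\ge2$.
We set $\Lambda=N\lambda$.

Fix $\sigma\ge3$ and let $\Sigma=\{u:\br x^\sigma u\in H^2\}$.
We use the following textbook facts freely.
Ground states and eigenfunctions of discrete eigenvalues are smooth and decay exponentially with their derivatives.
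For real $|\tau|<\omega$, the operator $\cH_\omega-\tau:\Sigma\to\br x^{-\sigma}L^2$ is Fredholm of index zero.
By (H1), the map $\omega\mapsto\varphi_\omega\in\Sigma$ is smooth near $\omega_*$.
Finally, $L_-\ge0$ and $\ker L_-$ is spanned by $\varphi$, because $\varphi>0$.

Let $\zeta={}^t(\zeta_1\ \zeta_2)$ be a real eigenfunction of $\cH$ for $\lambda$.
Then $L_-(\zeta_1-\zeta_2)=\lambda(\zeta_1+\zeta_2)\ne0$, so $\lambda(\sigma_3\zeta,\zeta)=\int(\zeta_1-\zeta_2)L_-(\zeta_1-\zeta_2)>0$.
We normalize $(\sigma_3\zeta,\zeta)=1$.
In particular $\lambda$ is algebraically simple, and $\lambda,\zeta$ extend to smooth families $\lambda(\omega),\zeta[\omega]$ with the same normalization.

The last hypothesis is phrased in terms of the refined profile of Cuccagna and Maeda \cite{CM}.
We include their construction, which is brief for a single mode.

\begin{proposition}[Refined profile]\label{prop:rp}
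Assume {\rm(H1)} and {\rm(H3)}.
For $(\omega,z)\in\R\times\C$ near $(\omega_*,0)$ there are
\[
\Phi(\omega,z)=\sum_{j+k\le N}z^j\overline z^k\varphi_{jk}[\omega],
\]
smooth real functions $\Omega(\omega,z)$, $\nu(\omega,z)$, and real valued $G_\pm\in\Sigma$ with the following properties.
The $\varphi_{jk}[\omega]\in\Sigma$ are real valued and smooth in $\omega$,
\[
\varphi_{00}=\varphi_\omega,\quad {}^t(\varphi_{10}\ \varphi_{01})=\zeta[\omega],\quad \Omega(\omega,0)=\omega,\quad\nu(\omega,0)=\lambda(\omega),
\]
and $\mathcal R:=-\Delta\Phi+f(\Phi)+\Omega\Phi-\nu(z\partial_z-\overline z\partial_{\overline z})\Phi$ satisfies
\begin{align}\label{R}
\mathcal R=z^NG_++\overline z^NG_-+\mathcal R_1,\qquad\|\mathcal R_1\|_\Sigma\lesssim(|z|+|\omega-\omega_*|)|z|^N .
\end{align}
\end{proposition}

\begin{proof}
Take $\Omega=\omega$ and $\nu=\lambda(\omega)+\sum_{3\le 2k+1\le N}\lambda_k(\omega)|z|^{2k}$, and expand $\mathcal R$ in $z,\overline z$.
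The terms of degree at most one vanish.
For $j\ge k$ and $2\le j+k\le N$, the coefficients of $z^j\overline z^k$ and $z^k\overline z^j$ form the vector
\[
\sigma_3\big(\cH_\omega-(j-k)\lambda(\omega)\big)\,{}^t(\varphi_{jk}\ \varphi_{kj})-\delta_{j,k+1}\lambda_k\sigma_3\zeta[\omega]+K_{jk}[\omega],
\]
where $K_{jk}\in\Sigma$ is real and is determined by the choices made in lower degrees.
We make this vector vanish by induction on $j+k$.
If $j=k$, its two components agree, and we invert $L_{\omega,+}$.
If $j=k+1$, we choose $\lambda_k=(K_{jk},\zeta[\omega])$ and use the Fredholm alternative.
If $2\le j-k\le N-1$, the operator is invertible by (H3).
Only $(j,k)=(N,0)$ remains.
There we take $\varphi_{N0}=\varphi_{0N}=0$ and ${}^t(G_+\ G_-)=K_{N0}[\omega_*]$.
Since $f$ is a smooth map on $\Sigma$, Taylor's formula gives \eqref{R}.
\end{proof}

From now on $(\Phi,\Omega,\nu,G_\pm)$ is any family with the properties stated in Proposition \ref{prop:rp}.
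In particular it may be the one used in \cite{MY}, where $G_\pm$ are called $\widetilde G_\pm$.
Let $1-P_*$ be the Riesz projection of $\cH$ onto its discrete spectrum, let $W=\lim_{t\to\infty}P_*e^{\im t\cH}e^{-\im tH_0}$ be the wave operator, and let $\mathcal F$ be the Fourier transform in $x$.
\begin{itemize}
\item[(H4)] For $\mathfrak G=\sigma_3P_*\sigma_3\,{}^t(G_+\ G_-)$, the first component of $\mathcal FW^*\mathfrak G$ is nonzero on the sphere $|k|^2=\Lambda-\omega_*$.
\end{itemize}
The facts about $W$ that give (H4) its meaning are that $W$ is bounded on $L^2$, that $\cH W=WH_0$, and that $\mathcal FW^*\mathfrak G$ is continuous near the sphere; see \cite{Cuccagna,CPV}.
We use them only in Lemma \ref{lem:FGR}, where (H4) is turned into the statement that an elliptic equation has no $L^2$ solution.

As in \cite{MY}, Theorem \ref{thm:main} is the combination of two independent statements.

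\begin{theorem}\label{thm:mfd}
Assume {\rm(H1)} and that $\cH$ has an eigenvalue $\im\mu$ with $\mu>0$.
Then there are $\mathcal M$, $\delta_0$, $\delta_1$ as in Theorem \ref{thm:main} satisfying {\rm(i)} and {\rm(ii)}, and there is $C>0$ such that $\sup_{t\ge0}d(u(t))\le Cd(u_0)$ for all $u_0\in\mathcal M$.
\end{theorem}

\begin{theorem}\label{thm:asymp}
Assume \eqref{slope} and {\rm(H1)--(H4)}.
There are $\epsilon_1,C>0$ such that every radial solution on $[0,\infty)$ with $\epsilon:=\sup_{t\ge0}d(u(t))<\epsilon_1$ satisfies \eqref{asymp}, with $\theta$ continuous and $|\omega_+-\omega_*|+\|\eta_+\|_{H^1}\le C\epsilon$.
\end{theorem}

We now describe the proofs and their relation to earlier work.

In \cite{MY}, Theorem \ref{thm:mfd} is proved by cutting off a modulated equation, running the graph transform of \cite{BJ,NS2}, and then studying the linearized flow to get $C^1$ regularity.
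We work with the time-one map of \eqref{NLS} itself, modulo phase, with no cutoff and no modulation of $\omega$.
The conserved action keeps an orbit small as long as it avoids the unstable cone, so the manifold is found by shooting along a line.
Its regularity follows from one estimate on difference quotients.
The ingredients are classical: invariant cones are used in \cite{BJ}, trapping by a conserved quantity in \cite{NS2,MY}, and shooting in \cite{KMM}.

The main simplification concerns Theorem \ref{thm:asymp}.
The proof in \cite{MY}, like that in \cite{CM}, relies on Strichartz estimates for $\cH$ with a time dependent perturbation and on weighted decay estimates for the outgoing resolvent state.
It subtracts this state from the radiation and extracts a damping term from the time derivative of the energy of the profile.
It also needs eigenfunctions for the hyperbolic modes that depend on $z$.
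We replace all of this by the following observation.
The remainder is $O(\epsilon)$ in $H^1$ at both ends of any interval $[0,T]$, so Duhamel's formula can be used forward from $0$ and backward from $T$.
Hence its Fourier transform in time is both outgoing and incoming, up to small errors.
A solution of the stationary equation that is both outgoing and incoming does not radiate, and (H2)--(H4) exclude such solutions.
Compactness turns this into an estimate that is uniform in the frequency, and Plancherel's theorem concludes.
The eigenvalues $\pm\im\mu$ need no treatment, since only real frequencies occur.

Several ideas in this argument come from elsewhere.
Passing from resolvent bounds to $L^2_t$ bounds is Kato's method \cite{Kato66}, and the compactness argument is modeled on Agmon's \cite{Agmon}.
The removal of the time dependent phase in Step 2 of Proposition \ref{prop:lin} is due to Beceanu \cite{Beceanu11}.
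Sigal \cite{Sigal} viewed the Fermi Golden Rule as an obstruction to localized periodic solutions.
Komech and Komech \cite{KK} deduced from an energy bound that the time spectrum of a solution is square integrable over the continuous spectrum.
Kowalczyk and Martel \cite{KM} combined orbital stability with a virial functional to bound an internal mode without using the sign of a damping coefficient; see also \cite{CLY}.
We are not aware of an earlier use of the two-sided estimate of Proposition \ref{prop:lin}.

Sections \ref{sec:mfd} and \ref{sec:asymp} contain the proofs of Theorems \ref{thm:mfd} and \ref{thm:asymp} respectively.
We write $\br{u,v}=\Re\int u\overline v\,dx$, and $Df$ denotes the real derivative of $f$.
We shall use the endpoint Strichartz estimate \cite{KT}: if $\im\partial_tu=-\Delta u+F_1+F_2$ on an interval $I\ni t_0$, then
\begin{align}\label{Stz}
\|u\|_{\Stz(I)}\lesssim\|u(t_0)\|_{H^1}+\|F_1\|_{L^2(I,W^{1,6/5})}+\|F_2\|_{L^1(I,H^1)},
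\end{align}
with a constant independent of $I$.

\section{Center stable manifolds}\label{sec:mfd}

Let $S(u)=E(u)+\frac{\omega_*}2\|u\|_{L^2}^2$ and
\[
L=-\Delta+\omega_*+Df(\varphi),\qquad A=-\im L,\qquad q(v,w)=\br{Lv,w},\qquad q(v)=q(v,v).
\]
The operator $L$ acts as $L_+$ on real parts and as $L_-$ on imaginary parts.
By (H1) it has Morse index one and kernel $\R\im\varphi$.
The linearized flow $e^{tA}$ preserves $q$.

\subsection{The time-one map}

The next lemma is the only nonlinear estimate in the paper.

\begin{lemma}\label{lem:f}
Let $u_0,u_1$ lie in a bounded subset of $H^1$, and put $v=u_1-u_0$ and $\Gamma=(Df(u_1)-Df(u_0))w$. Then
\begin{align}
\|\Gamma\|_{L^{6/5}}&\lesssim\|v\|_{H^1}\|w\|_{L^6},\label{f0}\\
\|\Gamma\|_{W^{1,6/5}}&\lesssim\|v\|_{H^1}\|w\|_{W^{1,6}}+\big(\|v\|_{W^{1,6}}+\|v\|_{H^1}\|u_0\|_{W^{1,6}}\big)\|w\|_{L^6}.\label{f1}
\end{align}
\end{lemma}

\begin{proof}
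We have $\Gamma=\int_0^1D^2f(u)(v,w)\,ds$ with $u=u_0+sv$.
By \eqref{growth} and $g(0)=0$, the integrand is bounded by a multiple of $(|u|+|u|^3)|v||w|$, and its gradient by a multiple of
\[
(|u|+|u|^3)(|v||\nabla w|+|\nabla v||w|)+(1+|u|^2)|\nabla u||v||w| .
\]
Apply H\"older's inequality and $H^1\subset L^6$.
In a product of five factors, put every factor in $L^6$.
In a product of three factors, put $\nabla u$ or $\nabla v$ in $L^2$ if one of them occurs, and otherwise put $u$ in $L^2$; the other two factors go in $L^6$.
\end{proof}

By \eqref{f0}, $S$ is $C^2$ on $H^1$, with $S'(\varphi)=0$ and $S''(\varphi)=L$.
By \eqref{f1} and $f(0)=Df(0)=0$, the map $f:\Stz(I)\to L^2(I,W^{1,6/5})$ is $C^1$.

\begin{lemma}\label{lem:flow}
For $w_0$ in a ball around $0$ in $H^1_\rad$, the solution $u=e^{\im\omega_*t}(\varphi+w)$ with $u(0)=\varphi+w_0$ exists on $[-1,1]$.
The map $w_0\mapsto w\in\Stz(-1,1)$ is $C^1$ and Lipschitz, and its derivative at $0$ is $e^{tA}$.
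\end{lemma}

\begin{proof}
Apply the implicit function theorem in $\Stz(-1,1)$ to
\[
w=e^{\im t(\Delta-\omega_*)}w_0-\im\int_0^te^{\im(t-s)(\Delta-\omega_*)}\big(f(\varphi+w)-f(\varphi)\big)\,ds .
\]
The right side is $C^1$ by \eqref{Stz}.
Its derivative in $w$ at the origin is a Volterra operator with potential $Df(\varphi)$, which is bounded on $H^1$.
The $n$th power of this operator has norm at most $C^n/n!$, so the linearized equation is uniquely solvable.
\end{proof}

To remove the phase, let $Y=\{v\in H^1_\rad:\br{v,\im\varphi}=0\}$, and let $\pi$ be the projection onto $Y$ along $\im\varphi$.
For $d(u)$ small, define
\[
v(u)=e^{-\im\arg\int u\varphi\,dx}\,u-\varphi\in Y .
\]
This map is smooth and gauge invariant.
It satisfies $v(\varphi+w)=w$ for small $w\in Y$, and $Dv(\varphi)=\pi$.
Hence it is a submersion, and $\|v(u)\|_{H^1}\sim d(u)$.
For small $w\in Y$ let $\Psi(w)=v(u(1))$, where $u(0)=\varphi+w$.
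Then $\Psi$ is $C^1$, and
\begin{align}\label{Psi}
\Psi(0)=0,\qquad D\Psi(0)=\pi e^A,\qquad S(\varphi+\Psi(w))=S(\varphi+w).
\end{align}
By gauge invariance, $v(u(t+1))=\Psi(v(u(t)))$ whenever $d(u(t))$ is small.

\begin{lemma}\label{lem:split}
There are a splitting $Y=\R\xi\oplus Z$ and a bounded linear functional $\beta$ on $Z$ such that $\|y\|:=(q(y)+\beta(y)^2)^{1/2}$ is equivalent to the $H^1$ norm on $Z$, and for $\alpha\in\R$, $y\in Z$,
\begin{gather*}
q(\alpha\xi+y)=q(y)-2\alpha\beta(y),\qquad D\Psi(0)\xi=e^\mu\xi,\qquad D\Psi(0)y\in Z,\\
\beta(D\Psi(0)y)=e^{-\mu}\beta(y),\qquad\|D\Psi(0)y\|\le\|y\| .
\end{gather*}
\end{lemma}

\begin{proof}
Since $-\im\cH$ is the complexification of $A$, there is $\xi_+=\xi_1+\im\xi_2\ne0$ with $A\xi_+=\mu\xi_+$.
This means $L_+\xi_1=-\mu\xi_2$ and $L_-\xi_2=\mu\xi_1$.
The function $\xi_-=\overline{\xi_+}$ satisfies $A\xi_-=-\mu\xi_-$.
We have $q(\xi_\pm)=0$ and $q(\xi_+,\xi_-)=-2\br{L_-\xi_2,\xi_2}<0$, and we normalize so that $q(\xi_+,\xi_-)=-1$.
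Put
\[
\xi=\pi\xi_+,\qquad Z=\{y\in Y:q(\xi_-,y)=0\},\qquad\beta(y)=-q(\xi_+,y).
\]
Both $\pi$ and $e^A$ preserve $q$, and $e^A\im\varphi=\im\varphi$.
This gives all the asserted identities, and the last inequality follows from them.

It remains to compare the norms.
On $Y$, the form $q$ is nondegenerate of index one, and $n=\pi(\xi_++\xi_-)$ satisfies $q(n)=-2$.
Therefore $q$ is positive definite on the $q$-orthogonal complement of $n$.
It is coercive there, being a compact perturbation of $\|\nabla\cdot\|_{L^2}^2+\omega_*\|\cdot\|_{L^2}^2$.
For $y\in Z$, the vector $y'=y-\frac12\beta(y)n$ lies in this complement, and $q(y)+\beta(y)^2=q(y')+\frac12\beta(y)^2$.
\end{proof}

\subsection{Construction of the invariant graph}

We write $v=\alpha\xi+y$ as $(\alpha,y)$ and give $Y$ the norm $\|v\|=\max(|\alpha|,\|y\|)$.
Let $\kappa>0$ be a small constant with $1+\kappa<e^\mu-\kappa$, to be fixed in Lemma \ref{lem:trap}.
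Choose $\delta>0$ so that Lemma \ref{lem:flow} applies and $\Psi$ is defined on a neighborhood of $B=\{\|v\|\le\delta\}$, and so that on $B$
\begin{align}\label{small}
\|D\Psi(v)-D\Psi(0)\|\le\kappa,\qquad|2S(\varphi+v)-2S(\varphi)-q(v)|\le\kappa\|v\|^2 .
\end{align}
Consider the open cones $\mathcal C_\pm=\{\pm\alpha>\|y\|\}$ and their union $\mathcal C$.

Let $v,\tilde v\in B$.
Suppose either that $(\alpha,y)=v-\tilde v$ and $(\alpha',y')=\Psi(v)-\Psi(\tilde v)$, or that $(\alpha',y')=D\Psi(v)(\alpha,y)$.
By Lemma \ref{lem:split} and \eqref{small}, we have $|\alpha'-e^\mu\alpha|\le\kappa\|(\alpha,y)\|$ and $\|y'\|\le\|y\|+\kappa\|(\alpha,y)\|$.
Therefore
\begin{align}
(\alpha,y)\in\mathcal C_\pm\ &\Longrightarrow\ (\alpha',y')\in\mathcal C_\pm\ \text{ and }\ |\alpha'|\ge(e^\mu-\kappa)|\alpha|,\label{cone1}\\
(\alpha,y)\notin\mathcal C\ &\Longrightarrow\ \|y'\|\le(1+\kappa)\|y\| .\label{cone2}
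\end{align}
Define the trapped set
\[
\mathcal K=\{v\in B:\Psi^n(v)\in B\text{ for all }n\ge0\}.
\]
If $v,\tilde v\in\mathcal K$, then $\Psi^n(v)-\Psi^n(\tilde v)$ never lies in $\mathcal C$, since by \eqref{cone1} it would otherwise be unbounded.
By \eqref{cone2} it follows that
\begin{align}\label{Lip}
\|\Psi^n(v)-\Psi^n(\tilde v)\|\le(1+\kappa)^n\|y-\tilde y\|\qquad(n\ge0)
\end{align}
for $v=(\alpha,y)$ and $\tilde v=(\tilde\alpha,\tilde y)$ in $\mathcal K$.

\begin{lemma}\label{lem:trap}
If $\kappa$ is small enough, there is $K\ge1$ with the following property.
For any $m\geq0$, if $v_n=\Psi^n(v_0)\in B\setminus\mathcal C$ for $0\le n\le m$, then $\|v_m\|\le K\|v_0\|$.
In particular, $\sup_n\|\Psi^n(v)\|\le K\|v\|$ for $v\in\mathcal K$.
\end{lemma}

\begin{proof}
Write $v_n=(\alpha_n,y_n)$, $\beta_n=\beta(y_n)$ and $M=\max_{n\le m}\|v_n\|$.
The implicit constants below do not depend on $\kappa$, $\delta$ or $m$.
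By Lemma \ref{lem:split} and \eqref{small}, $|\beta_{n+1}-e^{-\mu}\beta_n|\lesssim\kappa M$ for $n<m$, and so $|\beta_n|\lesssim\|v_0\|+\kappa M$.
By \eqref{Psi} and \eqref{small}, $q(v_n)\le q(v_0)+2\kappa M^2$.
Since $v_n\notin\mathcal C$,
\[
\|v_n\|^2=\|y_n\|^2=q(v_n)+2\alpha_n\beta_n+\beta_n^2\lesssim M\|v_0\|+\kappa M^2 .
\]
Take the maximum over $n$ and absorb the last term.
The final assertion holds because $0\in\mathcal K$, so that orbits in $\mathcal K$ avoid $\mathcal C$.
\end{proof}

Fix $r>0$ with $(e^\mu+\kappa)Kr<\delta$, and let $Z_r=\{y\in Z:\|y\|<r\}$.

\begin{lemma}\label{lem:graph}
For each $y\in Z_r$ there is exactly one $\alpha=h(y)$ with $(\alpha,y)\in\mathcal K$.
The function $h$ is $1$-Lipschitz and $h(0)=0$.
\end{lemma}

\begin{proof}
Uniqueness and the Lipschitz bound follow from \eqref{Lip} with $n=0$.
For existence, let $|\alpha|\le r$.
By Lemma \ref{lem:trap}, induction and the choice of $r$, the orbit of $(\alpha,y)$ stays in the interior of $B$ up to and including its first visit to $\mathcal C$, and forever if there is no such visit.
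Let $I_\pm$ be the set of $\alpha\in[-r,r]$ for which the first visit is to $\mathcal C_\pm$.
These sets are disjoint, and $\pm r\in I_\pm$.

They are also open in $[-r,r]$.
Indeed, if an orbit first visits $\mathcal C$ at time $n$, say in $\mathcal C_+$, then nearby orbits stay in $B$ up to time $n$ and are then in $\mathcal C_+$.
By \eqref{cone1} with $\tilde v=0$, they cannot have visited $\mathcal C_-$ earlier.
Since $[-r,r]$ is connected, some $\alpha$ lies in neither set, and then $(\alpha,y)\in\mathcal K$.
\end{proof}

\subsection{The $C^1$ regularity}

\begin{lemma}\label{lem:C1}
The function $h$ is $C^1$ on $Z_r$.
\end{lemma}

\begin{proof}
Fix $y_0\in Z_r$ and $v_0=(h(y_0),y_0)$.
The orbit of $v_0$ lies in the interior of $B$, so each $\Psi^n$ is $C^1$ near $v_0$.
Write the first component of $D\Psi^n(v_0)(\alpha,y)$ as $c_n(\alpha-\ell_ny)$ with $\ell_n\in Z^*$.
This is possible because \eqref{cone1}, applied to $(1,0)\in\mathcal C_+$, gives $c_n\ge(e^\mu-\kappa)^n$.

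For fixed $n$ and $y,\tilde y\to y_0$, the first component of $\Psi^n(h(y),y)-\Psi^n(h(\tilde y),\tilde y)$ equals
\[
c_n\big(h(y)-h(\tilde y)-\ell_n(y-\tilde y)\big)+o(\|y-\tilde y\|).
\]
Comparing with \eqref{Lip}, we obtain
\[
\limsup_{y,\tilde y\to y_0,\ y\ne\tilde y}\frac{|h(y)-h(\tilde y)-\ell_n(y-\tilde y)|}{\|y-\tilde y\|}\le\rho^n,\qquad\rho=\frac{1+\kappa}{e^\mu-\kappa}<1 .
\]
Hence $\|\ell_n-\ell_m\|\le\rho^n+\rho^m$, and $\ell_n$ converges to some $\ell\in Z^*$.
With $\ell$ in place of $\ell_n$, the upper limit is zero.
Thus $Dh(y_0)=\ell$ exists, and the Lipschitz constant of $h-\ell$ on a ball around $y_0$ tends to zero with the radius.
The first fact holds at every point of $Z_r$, and the second then shows that $Dh$ is continuous at $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
Choose $\delta_2>0$ so small that $v(u)$ is defined and $\|v(u)\|<r$ whenever $d(u)<\delta_2$.
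By Lemmas \ref{lem:graph} and \ref{lem:C1}, and since $v$ is a submersion,
\[
\mathcal W=\{u\in H^1_\rad:d(u)<\delta_2,\ v(u)\in\mathcal K\}
\]
is a gauge invariant $C^1$ submanifold of codimension one.
It has two properties.
\begin{itemize}
\item[(a)] If $u_0\in\mathcal W$, then $u$ exists on $[0,\infty)$ and $\sup_{t\ge0}d(u(t))\le K_1d(u_0)$, for a constant $K_1\ge1$.
This follows from Lemma \ref{lem:trap} at integer times and from Lemma \ref{lem:flow} in between.
\item[(b)] If $d(u(t))<\delta_2$ for all $t\ge0$ in the lifespan of $u$, then $u_0\in\mathcal W$.
Indeed, $u$ exists on $[0,\infty)$ by Lemma \ref{lem:flow}, and $\Psi^n(v(u_0))=v(u(n))\in B$ for all $n$.
\end{itemize}
Let $\delta_3=\delta_2/K_1^2$ and
\[
\mathcal M=\{u(t):t\ge0,\ u_0\in\mathcal W,\ d(u_0)<\delta_3\}.
\]
This set is positively invariant and gauge invariant, and $\mathcal M\subset\mathcal W$ by (a) and (b).

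We claim that $\mathcal M$ is open in $\mathcal W$.
Let $u(t)$ be as in the definition of $\mathcal M$, so that $d(u(s))<\delta_2/K_1$ for all $s\ge0$.
Let $\tilde u$ be a solution with $\tilde u(t)\in\mathcal W$ close to $u(t)$.
By finitely many applications of Lemma \ref{lem:flow}, $\tilde u$ exists and is close to $u$ on $[0,t]$.
Thus $d(\tilde u(0))<\delta_3$, and $d(\tilde u(s))<\delta_2/K_1$ on $[0,t]$.
By (a), $d(\tilde u(s))<\delta_2$ for $s\ge t$ as well.
By (b), $\tilde u(0)\in\mathcal W$, and so $\tilde u(t)\in\mathcal M$.
Hence $\mathcal M$ is a $C^1$ submanifold of codimension one.

Finally let $\delta_1=\delta_3/2$.
By (b), a solution with $d(u(t))\le\delta_1$ for all $t>0$ in its lifespan has $u_0\in\mathcal M$.
This is (ii).
Applied to $e^{\im\omega t}\varphi_\omega$, it also completes the proof of (i).
The stability estimate is (a).
\end{proof}

\section{Conditional asymptotic stability}\label{sec:asymp}

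Throughout this section we assume \eqref{slope} and (H1)--(H4).
Let $\phi={}^t(\varphi\ \varphi)$, and let $\phi'$ be the derivative of ${}^t(\varphi_\omega\ \varphi_\omega)$ at $\omega_*$.
Then $\cH\sigma_3\phi=0$ and $\cH\phi'=-\sigma_3\phi$, and $(\phi,\phi')\ne0$ by \eqref{slope}.
Generalized eigenvectors for distinct real eigenvalues are orthogonal for the form $(\sigma_3\cdot,\cdot)$.
Therefore
\begin{align}\label{P}
Pw=\frac{(w,\sigma_3\phi')}{(\phi,\phi')}\sigma_3\phi+\frac{(w,\phi)}{(\phi,\phi')}\phi'+(w,\sigma_3\zeta)\zeta-(w,\sigma_3\sigma_1\zeta)\sigma_1\zeta
\end{align}
is a projection that commutes with $\cH$ and $\sigma_1$, and $P_*P=0$.
By (H1), $\ker\cH$ is spanned by $\sigma_3\phi$.
So by (H2) and (H3), the range of $P$ contains every eigenfunction of $\cH$ with a real eigenvalue.
Put
\[
\cG_+=(1-P)\sigma_3\,{}^t(G_+\ G_-),\qquad\cG_-=(1-P)\sigma_3\,{}^t(G_-\ G_+)=-\sigma_1\cG_+ .
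\]

\subsection{Absence of nonradiating solutions}

\begin{lemma}\label{lem:FGR}
Neither of the equations $(\cH\mp\Lambda)w=\cG_\pm$ has a solution $w\in H^2$.
\end{lemma}

\begin{proof}
Since $\sigma_1\cH=-\cH\sigma_1$, it suffices to treat the upper sign.
Applying $\sigma_3P_*$ to the equation and using $\cH^*=\sigma_3\cH\sigma_3$, we get $\mathfrak G=(\cH^*-\Lambda)\sigma_3P_*w$.
Hence $W^*\mathfrak G=(H_0-\Lambda)W^*\sigma_3P_*w$.
So the first component of $\mathcal FW^*\mathfrak G$ is $|k|^2+\omega_*-\Lambda$ times an $L^2$ function.
Being continuous, it must vanish on the sphere $|k|^2=\Lambda-\omega_*$, contrary to (H4).
\end{proof}

\begin{remark}
This is the only use of (H4).
Theorem \ref{thm:main} therefore holds with (H4) replaced by the conclusion of Lemma \ref{lem:FGR}, which does not involve the wave operator.
\end{remark}

Let $X_\pm$ be the Hilbert spaces of radial $\C^2$-valued functions with
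\[
\|w\|_{X_\pm}^2=\|\br x^{\pm3}w\|_{L^2}^2+\|\br x^{\pm3}\nabla w\|_{L^2}^2 .
\]
We have $\Sigma\subset X_+\subset W^{1,6/5}$ and $W^{1,6}\subset X_-$.
Both $\cV$ and $P$ are bounded from $X_-$ to $X_+$.

For $t\ne0$, the explicit kernel shows that $\br x^{-3}e^{\im t\Delta}\br x^{-3}$ is a Hilbert--Schmidt operator of norm $O(|t|^{-3/2})$ which depends continuously on $t$.
Moreover, $e^{\im t\Delta}$ is unitary and commutes with $\nabla$.
Hence $e^{-\im tH_0}:X_+\to X_-$ is compact and norm continuous for $t\ne0$, and
\begin{align}\label{decay}
\|e^{-\im tH_0}\|_{X_+\to X_-}\lesssim\br t^{-3/2}.
\end{align}
It follows that the outgoing and incoming free resolvents
\[
R^\pm(\tau)=\im\int_0^{\pm\infty}e^{\im t\tau}e^{-\im tH_0}\,dt=(H_0-\tau\mp\im0)^{-1},\qquad\tau\in\R,
\]
are compact operators from $X_+$ to $X_-$ and are norm continuous in $\tau$.
By the Riemann--Lebesgue lemma, they tend to zero in norm as $|\tau|\to\infty$.

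\begin{lemma}\label{lem:stat}
Let $\tau\in\R$, $c_\pm\in\C$ and $w\in X_-$ with $Pw=0$, and put $p=\cV w+c_+\cG_++c_-\cG_-$.
Then
\begin{align}\label{stat}
\|w\|_{X_-}+|c_+|+|c_-|\lesssim\sum_\pm\Big(\|w+R^\pm(\tau)p\|_{X_-}+\frac{|\tau\mp\Lambda|}{\br\tau}|c_\pm|\Big),
\end{align}
with a constant independent of $\tau$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(\tau_n,c_\pm^n,w_n)$ along which the left side equals $1$ and the right side tends to $0$.
The corresponding $p_n$ are bounded in $X_+$.
If $|\tau_n|\to\infty$ along a subsequence, then $c_\pm^n\to0$ and $R^+(\tau_n)p_n\to0$, so $w_n\to0$, which is absurd.
We may thus assume that $\tau_n\to\tau$, $c_\pm^n\to c_\pm$ and $w_n\rightharpoonup w$.
By compactness $R^+(\tau_n)p_n$ converges strongly, and hence so does $w_n$.
In the limit, $(w,c_+,c_-)\ne0$ and
\begin{align}\label{limit}
Pw=0,\qquad(\tau\mp\Lambda)c_\pm=0,\qquad w=-R^+(\tau)p=-R^-(\tau)p .
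\end{align}
In particular,
\begin{align}\label{weq}
(\cH-\tau)w=-c_+\cG_+-c_-\cG_- .
\end{align}

By \eqref{limit}, the $j$th component of $w$ is, up to sign,
\[
(-\Delta-E_j-\im0)^{-1}p_j=(-\Delta-E_j+\im0)^{-1}p_j,\qquad E_1=\tau-\omega_*,\quad E_2=-\tau-\omega_* .
\]
If $E_j<0$, this function is in $H^2$.
If $E_j>0$, the equality of the two boundary values says that $\mathcal Fp_j$ vanishes on the sphere $|k|^2=E_j$.
Since $\br xp_j\in L^1$, the function $\mathcal Fp_j$ is $C^1$.
So $\mathcal Fp_j/(|k|^2-E_j)$ is bounded near the sphere, and again $w_j\in H^2$.
If $E_j=0$, then $\pm w_j=(4\pi|x|)^{-1}*p_j$ with $p_j\in L^1\cap L^2$.
By Young's inequality $w_j\in L^2+L^a$ for every $a>3$, and so $\br x^{-s}w_j\in L^2$ for every $s>1/2$.

Suppose that $c_+\neq0$ or $c_-\neq0$.
Then $\tau=\pm\Lambda$ and $c_\mp=0$ for the corresponding sign.
Since $\Lambda>\omega_*$, we have $w\in H^2$, and \eqref{weq} contradicts Lemma \ref{lem:FGR}.
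Hence $c_+=c_-=0$, $w\neq0$ and $\cH w=\tau w$.
If $\tau=\pm\omega_*$, this contradicts (H2).
Otherwise $w\in H^2$ is an eigenfunction with a real eigenvalue, so $w=Pw=0$, again a contradiction.
\end{proof}

\subsection{The linear estimate}

The following estimate is the heart of the proof.
Note that the amplitudes $a_\pm$ of the forcing appear on its left side.

\begin{proposition}\label{prop:lin}
There are $\gamma_0,C>0$ such that the following holds for every $T>0$.
Let $\gamma\in C([0,T],\R)$ with $|\gamma|\le\gamma_0$, $a_\pm\in C^1([0,T],\C)$ and $F\in L^2((0,T),W^{1,6/5})$.
Suppose that $\psi\in C([0,T],H^1_\rad(\R^3,\C^2))$ satisfies $P\psi=0$ and
\[
\im\partial_t\psi=(\cH+\gamma\sigma_3)\psi+a_+\cG_++a_-\cG_-+F .
\]
Then, with all time norms taken over $(0,T)$,
\[
\|\psi\|_{\Stz}+\|a_+\|_{L^2}+\|a_-\|_{L^2}\le C\mathcal D,
\]
where
\[
\mathcal D=\|\psi\|_{L^\infty H^1}+\|F\|_{L^2W^{1,6/5}}+\sum_\pm\big(\|a_\pm\|_{L^\infty}+\|\im\dot a_\pm\mp\Lambda a_\pm\|_{L^2}\big).
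\]
\end{proposition}

\begin{proof}
Extend $\psi,\gamma,a_\pm,F$ by zero outside $[0,T]$, and put
\[
p=\cV\psi+a_+\cG_++a_-\cG_-,\qquad\mathcal L=\|\psi\|_{L^2X_-}+\|a_+\|_{L^2}+\|a_-\|_{L^2}<\infty .
\]
Then $\|p\|_{L^2X_+}\lesssim\mathcal L$.
The propagator of $H_0+\gamma\sigma_3$ is
\[
U(t,s)=e^{-\im\sigma_3\int_s^t\gamma}\,e^{-\im(t-s)H_0}.
\]
Each component of $U$ is a free flow multiplied by a time dependent phase, so \eqref{Stz} holds for $U$ with the same constant.
In particular $\|\psi\|_{\Stz}\lesssim\mathcal D+\mathcal L$, and it suffices to prove $\mathcal L\lesssim\mathcal D$.

\smallskip
\emph{Step 1: Duhamel's formula from both ends.}
For all $t\in\R\setminus\{0,T\}$ we have
\begin{align*}
\psi(t)&=1_{t>0}U(t,0)\psi(0)-1_{t>T}U(t,T)\psi(T)-\im\int_{-\infty}^tU(t,s)(p+F)(s)\,ds,\\
\psi(t)&=1_{t<T}U(t,T)\psi(T)-1_{t<0}U(t,0)\psi(0)-\im\int_{+\infty}^tU(t,s)(p+F)(s)\,ds .
\end{align*}
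By \eqref{Stz} and $W^{1,6}\subset X_-$, it follows for both signs that
\begin{align}\label{two}
\Big\|\psi+\im\int_{\mp\infty}^tU(t,s)p(s)\,ds\Big\|_{L^2(\R,X_-)}\lesssim\mathcal D .
\end{align}

\emph{Step 2: removal of the phase.}
By \eqref{decay},
\[
\|U(t,s)-e^{-\im(t-s)H_0}\|_{X_+\to X_-}\lesssim\min(1,\gamma_0|t-s|)\br{t-s}^{-3/2}.
\]
The integral of the right side over $t-s\in\R$ is $O(\gamma_0^{1/2})$.
By Young's inequality, we may replace $U(t,s)$ by $e^{-\im(t-s)H_0}$ in \eqref{two} at the cost of an error $O(\gamma_0^{1/2}\mathcal L)$.

\smallskip
\emph{Step 3: Fourier transform in time.}
Let $\widehat\psi(\tau)=\int e^{\im t\tau}\psi(t)\,dt$, and similarly for the other functions.
The integrals in \eqref{two} have become convolutions, and Plancherel's theorem gives
\begin{align}\label{hat1}
\|\widehat\psi+R^\pm(\tau)\widehat p\,\|_{L^2_\tau X_-}\lesssim\mathcal D+\gamma_0^{1/2}\mathcal L .
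\end{align}
An integration by parts shows that
\[
(\tau\mp\Lambda)\widehat a_\pm(\tau)=\int_0^Te^{\im t\tau}(\im\dot a_\pm\mp\Lambda a_\pm)\,dt-\im\big[e^{\im t\tau}a_\pm\big]_0^T .
\]
Since $\br\tau^{-1}\in L^2\cap L^\infty$, we obtain
\begin{align}\label{hat2}
\big\|\br\tau^{-1}(\tau\mp\Lambda)\widehat a_\pm\big\|_{L^2_\tau}\lesssim\mathcal D .
\end{align}
Now apply Lemma \ref{lem:stat} to $w=\widehat\psi(\tau)$ and $c_\pm=\widehat a_\pm(\tau)$, and take $L^2$ norms in $\tau$.
By \eqref{hat1}, \eqref{hat2} and Plancherel's theorem, $\mathcal L\lesssim\mathcal D+\gamma_0^{1/2}\mathcal L$.
For small $\gamma_0$ the last term is absorbed.
\end{proof}

\subsection{Modulation and scattering}

Let $u$ be as in Theorem \ref{thm:asymp}, with $\epsilon=\sup_{t\ge0}d(u(t))$ small.
The implicit constants below do not depend on $u$, $\epsilon$ or time.
For $m=(m_1,m_2,m_3)\in\R^2\times\C$, set
\[
Jm=\im m_1\Phi+m_2\partial_\omega\Phi+m_3\partial_z\Phi+\overline{m_3}\,\partial_{\overline z}\Phi,
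\]
and let $J_*$ be the value of $J$ at $(\omega,z)=(\omega_*,0)$.
Recall the notation $\bs w={}^t(w\ \overline w)$.
We have
\[
\bs{J_*m}=\im m_1\sigma_3\phi+m_2\phi'+m_3\zeta+\overline{m_3}\sigma_1\zeta .
\]
By \eqref{P}, the map $m\mapsto\bs{J_*m}$ is an isomorphism onto the real four dimensional space of all vectors $P\bs w$.

\begin{lemma}\label{lem:mod}
There are $C^1$ functions $\theta,\omega,z$ of $t\ge0$ such that
\begin{align}\label{mod}
u=e^{\im\theta}\big(\Phi(\omega,z)+\eta\big),\qquad P\bs\eta=0,\qquad|\omega-\omega_*|+|z|+\|\eta\|_{H^1}\lesssim\epsilon .
\end{align}
\end{lemma}

\begin{proof}
With $\eta=e^{-\im\theta}u-\Phi(\omega,z)$, the expression $P\bs\eta$ is a smooth function of $u\in H^{-1}$ and $(\theta,\omega,z)$.
Its derivative in $(\theta,\omega,z)$ at $(\varphi,0,\omega_*,0)$ is the isomorphism $m\mapsto-\bs{J_*m}$.
The implicit function theorem and gauge equivariance define $e^{\im\theta},\omega,z$ as smooth functions of $u$ near the orbit of $\varphi$, with the stated bounds.
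They are $C^1$ in time because $u\in C^1([0,\infty),H^{-1})$.
\end{proof}

Put
\[
m=(\dot\theta-\Omega,\ \dot\omega,\ \dot z+\im\nu z),\qquad\gamma=\dot\theta-\omega_*,\qquad\mathcal N=f(\Phi+\eta)-f(\Phi)-Df(\varphi)\eta .
\]
Substituting \eqref{mod} into \eqref{NLS} and using the definition of $\mathcal R$, we find
\begin{align}\label{eta}
\im\partial_t\eta+\im Jm=(L+\gamma)\eta+\mathcal R+\mathcal N .
\end{align}
Together with its complex conjugate, this reads
\begin{align}\label{beta}
\im\partial_t\bs\eta+\im\,\bs{Jm}=(\cH+\gamma\sigma_3)\bs\eta+\sigma_3(\bs{\mathcal R}+\bs{\mathcal N}).
\end{align}

\begin{lemma}\label{lem:err}
Pointwise in time, we have
\[
\|\mathcal N\|_{W^{1,6/5}}\lesssim\epsilon\|\eta\|_{W^{1,6}},\qquad|m|\lesssim|z|^N+\epsilon\|\eta\|_{L^6},\qquad|\gamma|\lesssim\epsilon .
\]
\end{lemma}

\begin{proof}
Write $\mathcal N=\int_0^1\big(Df(\Phi+s\eta)-Df(\varphi)\big)\eta\,ds$, and apply Lemma \ref{lem:f} with $u_0=\varphi$ and $v=\Phi-\varphi+s\eta$.
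Here $\|v\|_{H^1}+\|\eta\|_{L^6}\lesssim\epsilon$ and $\|v\|_{W^{1,6}}\lesssim\epsilon+\|\eta\|_{W^{1,6}}$.
This gives the first estimate, and also $\|\mathcal N\|_{L^{6/5}}\lesssim\epsilon\|\eta\|_{L^6}$.

Next apply $P$ to \eqref{beta}.
The terms $\partial_t\bs\eta$ and $\cH\bs\eta$ disappear.
Since $\|(J-J_*)m\|_\Sigma\lesssim\epsilon|m|$, we have $\|P\bs{Jm}\|_{L^2}\gtrsim|m|$.
Also $\gamma=m_1+\Omega-\omega_*$, so $|\gamma|\lesssim|m|+\epsilon$.
Using \eqref{R}, we obtain
\[
|m|\lesssim(|m|+\epsilon)\|\eta\|_{L^6}+|z|^N .
\]
As $\|\eta\|_{L^6}\lesssim\epsilon$, the last two estimates of the lemma follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Apply $1-P$ to \eqref{beta}.
With $a_+=z^N$ and $a_-=\overline z^N$, we get
\[
\im\partial_t\bs\eta=(\cH+\gamma\sigma_3)\bs\eta+a_+\cG_++a_-\cG_-+F,
\]
where
\[
F=-\gamma P\sigma_3\bs\eta+(1-P)\big(\sigma_3(\bs{\mathcal R_1}+\bs{\mathcal N})-\im(\bs{Jm}-\bs{J_*m})\big).
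\]
Moreover,
\[
\im\dot a_+-\Lambda a_+=Nz^{N-1}\big(\im m_3+(\nu-\lambda)z\big),
\]
and $\im\dot a_-+\Lambda a_-$ is minus the complex conjugate of this.
By \eqref{R}, \eqref{mod}, Lemma \ref{lem:err} and $N\ge2$,
\[
\|F\|_{W^{1,6/5}}+|\im\dot a_\pm\mp\Lambda a_\pm|\lesssim\epsilon\big(|z|^N+\|\eta\|_{W^{1,6}}\big).
\]
For each $T>0$, the quantity $\mathcal X(T)=\|\eta\|_{\Stz(0,T)}+\|z^N\|_{L^2(0,T)}$ is finite.
Since $|\gamma|\lesssim\epsilon$, Proposition \ref{prop:lin} applies and gives $\mathcal X(T)\lesssim\epsilon+\epsilon\mathcal X(T)$.
For small $\epsilon$ we conclude that
\begin{align}\label{global}
\|\eta\|_{\Stz(0,\infty)}+\|z^N\|_{L^2(0,\infty)}\lesssim\epsilon .
\end{align}
Since $z$ and $\dot z$ are bounded, it follows that $z(t)\to0$.
Thus $\|\Phi-\varphi_{\omega(t)}\|_{H^1}\to0$.

By \eqref{eta},
\[
(\im\partial_t+\Delta)(e^{\im\theta}\eta)=e^{\im\theta}\big(Df(\varphi)\eta+\mathcal R+\mathcal N-\im Jm\big).
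\]
The right side belongs to $L^2((0,\infty),W^{1,6/5})$ by \eqref{global} and Lemma \ref{lem:err}.
By \eqref{Stz}, $e^{-\im t\Delta}e^{\im\theta(t)}\eta(t)$ is Cauchy in $H^1$ as $t\to\infty$.
Its limit $\eta_+$ is radial and satisfies $\|\eta_+\|_{H^1}\lesssim\epsilon$.

Since $\|e^{\im t\Delta}\eta_+\|_{L^6}\to0$, we have $\br{\Phi,\eta}\to0$.
Conservation of mass now gives
\[
\|\varphi_{\omega(t)}\|_{L^2}^2\to\|u(0)\|_{L^2}^2-\|\eta_+\|_{L^2}^2 .
\]
By \eqref{slope}, $\omega(t)$ converges to some $\omega_+$, and $|\omega_+-\omega_*|\lesssim\epsilon$ by \eqref{mod}.
This proves \eqref{asymp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (H3), Theorem \ref{thm:mfd} applies.
It gives $\mathcal M$ with properties (i) and (ii), and $\sup_{t\ge0}d(u(t))\le C\|u_0-\varphi\|_{H^1}$ for $u_0\in\mathcal M$.
Theorem \ref{thm:asymp} then gives (iii).
\end{proof}

\end{document}
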